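\documentclass[pra,aps,amsfonts,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Optimal growth of violation of geometric Bell inequalities for qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geometric Bell inequalities (GBIs) are violated by the GHZ state of $N$ qubits by a factor $\frac12(\pi/2)^N$. It has been reported that for qudits the base of this exponential grows with the dimension $d$. We show that the local bound behind this report is incorrect, and find the exact one for qutrits with $N\geq3$ and for every $d$ with $N$ large. We then construct a GBI which, for $N\geq d$, is violated by a factor of order $d(\pi/2)^N$, and prove that no Bell inequality and no generalized measurements give the GHZ state a violation of higher order. For the remaining $N$ and $d$ the two bounds differ by at most a squared logarithm. We also prove that the critical visibility against white noise decays with $N$ at the exact rate $\frac2\pi\sin\frac\pi d$. Consequently, for many observers the logarithm of the violation is subadditive, whereas that of the inverse critical visibility is superadditive, except for two GHZ states of qubits.
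\end{abstract}
\maketitle

\section{Introduction}
Entangled particles can produce correlations that no local realistic model explains, and Bell inequalities (BIs) make this conflict quantitative \cite{Bell}. Two measures of its strength are in common use. One is the quantum to classical ratio (QCR): the modulus of the quantum value of a Bell expression, divided by the largest modulus $L$ that the expression reaches in local realistic models. The other is the amount of white noise that a state tolerates before it ceases to violate a BI.

It is natural to ask how these measures scale when both the number $N$ of observers and the dimension $d$ of their particles grow. The basic test case is the state
\begin{equation}
|GHZ_{d,N}\rangle=\frac1{\sqrt d}\sum_{j=0}^{d-1}|j\rangle^{\otimes N}.
\end{equation}
Let $\Upsilon_{d,N}$ be the supremum of its QCR over all Bell expressions, with any finite numbers of settings and outcomes, and over all generalized measurements (POVMs). Let $v_{d,N}$ be the largest visibility $v$ for which
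\begin{equation}
\label{noisy}
v|GHZ_{d,N}\rangle\langle GHZ_{d,N}|+(1-v)\openone/d^N
\end{equation}
violates no BI under any POVMs. A product of GHZ states of dimensions $d_1$ and $d_2$ is a GHZ state of dimension $d_1d_2$, so these numbers also tell what is gained by combining two resources.

For qubits, geometric BIs (GBIs) give the QCR $\frac12(\pi/2)^N$ \cite{Zukowski,Nagata}. Refinements and versions with finitely many settings are studied in Refs.~\cite{Designolle,Cai}, and extensions to qudits in Ref.~\cite{WDR}. Correlation inequalities with two outcomes cannot give GHZ states a violation that grows unboundedly with $d$ \cite{PG,BBLV}. With many outcomes and $N=2$, the Khot--Vishnoi game gives a QCR of order $d/\ln^2d$ \cite{BRSW}, while $\Upsilon_{d,2}=O(d/\sqrt{\ln d})$ \cite{Palazuelos}. For general $N$, the best upper bound we know of is $\Upsilon_{d,N}\leq1+2^{N-1}(d-1)$, due to Loubenets \cite{Loub1}. The state (\ref{noisy}) is known to be local for $v\leq1/[1+2d^{N-1}(d-1)^{N-1}]$, and for prime $d$ it is separable up to $v=1/(1+d^{N-1})$ (see Ref.~\cite{Loub2} and references therein).

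Wie\'sniak and Pandya \cite{WP} introduced GBIs in which each observer controls all $d-1$ relative phases. Having postulated the form of the optimal local model, they reported a QCR of about $a_d^N/d$, with $a_3\approx1.986$, $a_4\approx2.42$, and larger bases for $d=5,6,7$. They observed a slight subadditivity of the logarithm of the QCR and asked whether superadditivity is possible. Note that a base above $2$ already contradicts the bound of Loubenets.

Here we first find the true local bound of these GBIs. We then change the measurements and prove that, for all $d,N\geq2$,
\begin{equation}
\label{main}
\frac{c_0\,(d-1)}{\ln^2(2+d/N)}\Big(\frac\pi2\Big)^N\leq\Upsilon_{d,N}\leq1+(d-1)\Big(\frac\pi2\Big)^N,
\end{equation}
where $c_0>0$ is an absolute constant. For $N\geq d$ this fixes $\Upsilon_{d,N}$ up to an absolute factor. Finally, we prove that for every $d$
\begin{equation}
\label{main2}
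\lim_{N\to\infty}v_{d,N}^{-1/N}=b_d,\qquad b_d=\frac{\pi}{2\sin(\pi/d)},
\end{equation}
which shows that both kinds of additivity behavior occur.

\section{Geometric Bell inequalities for qutrits}
We begin with the construction of Ref.~\cite{WP}, written for any $d$. A setting is a list of phases $\theta=(\theta_0,\dots,\theta_{d-1})$. The overall phase is redundant and serves at most as local randomness. The result $s\in\mathbb Z_d$ corresponds to the vector $d^{-1/2}\sum_j\xi_j|j\rangle$, where
\begin{equation}
\xi_j=e^{i\theta_j}\omega^{js},\qquad\omega=e^{2\pi i/d}.
\end{equation}
Labelling the observers by $n$, define the real function
\begin{equation}
\label{B}
B=\sum_{j\neq k}\prod_{n=1}^N\xi^{(n)}_j\bar\xi^{(n)}_k .
\end{equation}
For the GHZ state, a list of results has probability $d^{-N}(1+B/d)$, which depends only on their sum $c$ modulo $d$.

In Ref.~\cite{WP} this sum is represented by a unit vector $\vec v_c$, with $\vec v_c\cdot\vec v_{c'}=-1/(d-1)$ for $c\neq c'$. The quantum correlation function $\vec E$ is the expectation of this vector, so $\vec E\cdot\vec v_c=B/[d(d-1)]$. Up to this normalization, the GBI therefore bounds $\av B$. Here and below, brackets denote the average over independent, uniformly distributed settings, and over results where applicable.

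As functions of the phases, the $d(d-1)$ terms of $B$ are orthonormal and have zero mean. Hence the quantum value is
\begin{equation}
\label{quant}
\av B_{QM}=d-1 .
\end{equation}
A local realistic model is a mixture of deterministic ones, in which each result is a function of the local setting. For one observer and a pair of levels $e=\{j,k\}$, put $w_e=w_{jk}=\av{\xi_j\bar\xi_k}$. The order of $j$ and $k$ does not affect $|w_e|$. A deterministic model gives $\av B=\sum_{j\neq k}\prod_nw_{jk}^{(n)}$, and the inequality of arithmetic and geometric means yields
\begin{equation}
\label{L}
L\leq2\max\sum_e|w_e|^N .
\end{equation}
The maximum is over the strategies of a single observer.

We will repeatedly use the increasing sequence
\begin{equation}
\kappa_q=\frac q\pi\sin\frac\pi q,\qquad q=2,3,\dots
\end{equation}
Let $Z$ be a complex random variable with a rotation-invariant distribution, and let $f$ be a $q$-th root of unity, correlated with $Z$ in any way. The best that $f$ can do is to bring the phase of $fZ$ within $\pi/q$ of a chosen direction. Thus
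\begin{equation}
\label{round}
|\av{fZ}|\leq\kappa_q\av{|Z|}.
\end{equation}

Now let every observer ignore all levels but two, and choose $s$ so that $\theta_1-\theta_0+2\pi s/d\in[-\pi/d,\pi/d)$ modulo $2\pi$. This rule selects the same vector for settings that differ only by a relabelling of the basis. It gives $w_{10}=\kappa_d$, and $w_e=0$ for all other pairs, so
\begin{equation}
\label{model}
L\geq2\kappa_d^N .
\end{equation}
For three qutrits, the overlap of this model with $\vec E$ is $\kappa_3^3/3\approx0.1885$, whereas the bound stated in Ref.~\cite{WP} is $0.1277$. The model postulated there is therefore not optimal.

Let us show that ours is, for $d=3$ and $N\geq3$. Each of $w_{10},w_{21},w_{02}$ has the form $\av{\omega^s\chi}$, and any two of the three phase factors $\chi$ are independent and uniform. Equation (\ref{round}) with $Z=a\chi+b\chi'$ gives
\begin{equation}
|aw+bw'|\leq\kappa_3\av{|a\chi+b\chi'|}.
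\end{equation}
Let $u_1\geq u_2\geq u_3$ be the three numbers $|w_e|/\kappa_3$. We first take $(a,b)=(\bar w,\bar w')$ and use the Cauchy--Schwarz inequality. We then take $|a|=|b|=1$, with phases that align the two terms. This gives
\begin{equation}
u_1^2+u_2^2\leq1,\qquad u_1+u_2\leq4/\pi .
\end{equation}

The sum $\sum_iu_i^3\leq u_1^3+2u_2^3$ can now be bounded in three ranges. For $u_1\leq2/\pi$ it is at most $3(2/\pi)^3<0.78$. For $2/\pi\leq u_1\leq0.9$ it is at most $u_1^3+2(4/\pi-u_1)^3$, a convex function which is below $0.84$ at both ends. For $t=u_1^2\in[0.81,1]$ it is at most $t^{3/2}+2(1-t)^{3/2}$, a convex function which is below $0.9$ at one end and equals $1$ at the other.

Hence $\sum_iu_i^N\leq1$ for all $N\geq3$. Equations (\ref{quant}), (\ref{L}) and (\ref{model}) then give the exact violation,
\begin{equation}
\label{qutrit}
QCR=\Big(\frac{2\pi}{3\sqrt3}\Big)^N\approx1.2092^N,\qquad N\geq3 .
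\end{equation}

\section{Qudits}
\subsection{Fourier bases}
The same model is optimal for every $d$ once $N$ is large. There is nothing to prove for $d=2$, so let $d\geq3$. For $e=\{j,k\}$ let $q$ be the order of $j-k$ in $\mathbb Z_d$, so that $|w_e|\leq\kappa_q$. Choose the pair with the largest $|w_e|$, and write $|w_e|=\kappa_d-\delta$. If $\delta<\kappa_d-\kappa_{d-1}$, then $q=d$.

In that case compare $s$ with the strategy $s'$ that brings the phase of $\xi_j\bar\xi_k$ closest to $\arg w_e$. Let $\epsilon$ be the probability that $s\neq s'$. The distance $y$ of $\theta_j-\theta_k$ from the nearest point where $s'$ jumps is uniform on $[0,\pi/d]$. A result other than $s'$ loses at least $\cos(\pi/d-y)-\cos(\pi/d+y)=2\sin(\pi/d)\sin y$. The total loss is smallest when the disagreements occur at the smallest $y$, so
\begin{equation}
\delta\geq2\kappa_d\Big(1-\cos\frac{\pi\epsilon}d\Big)\geq\frac{4\kappa_d\epsilon^2}{d^2}\geq\frac{\epsilon^2}{d^2}.
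\end{equation}
The strategy $s'$ gives $w_{e'}=0$ for all $e'\neq e$. Therefore $s$ gives $|w_{e'}|\leq2\epsilon\leq2d\sqrt\delta$.

Fix $0<\delta_0<\kappa_d-\kappa_{d-1}$ such that $2d\sqrt{\delta_0}\leq\kappa_d/2$. If $\delta\geq\delta_0$, the sum in Eq.~(\ref{L}) is at most $d^2(\kappa_d-\delta_0)^N$. If $\delta<\delta_0$, it is at most
\begin{equation}
\kappa_d^N-\delta\kappa_d^{N-1}+4d^4\delta(\kappa_d/2)^{N-2}.
\end{equation}
Neither expression exceeds $\kappa_d^N$ once $N$ is above some $N_0(d)$. Thus
\begin{equation}
\label{fourier}
QCR=\frac{d-1}2\Big(\frac{\pi/d}{\sin(\pi/d)}\Big)^N,\qquad N\geq N_0(d).
\end{equation}
By Eq.~(\ref{model}), the right-hand side is an upper bound for every $N$. The base thus falls with $d$.

\subsection{Randomly labelled Hadamard bases}
Equation (\ref{fourier}) suggests a remedy. The prefactor $d-1$ arises because a local model serves few pairs of levels at a time. The base is small because a result resolves the phase of a pair finely. We should therefore let each pair see only a sign, and prevent local models from choosing many of these signs freely. Hadamard measurements and the use of hypercontractivity are borrowed from the analysis of the Khot--Vishnoi game in Ref.~\cite{BRSW}.

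Let $D=2^m$ be the smallest power of two with $D\geq d$. A setting now consists of the phases $\theta$ and an injective labelling $\tau:\{0,\dots,d-1\}\to\mathbb Z_2^m$. Each observer draws them uniformly and independently. The result $s\in\mathbb Z_2^m$ corresponds to the operator $|\xi\rangle\langle\xi|/D$, where $|\xi\rangle=\sum_j\xi_j|j\rangle$ and
\begin{equation}
\xi_j=e^{i\theta_j}(-1)^{s\cdot\tau(j)}.
\end{equation}
These operators sum to the identity, and the measurement is projective when $d=D$.

With $B$ again given by Eq.~(\ref{B}), the quantum probabilities are $D^{-N}(1+B/d)$. Hence $\av B$ is proportional to the scalar product of the observed probabilities with the nonuniform part of the quantum ones, which makes it a GBI. Equations (\ref{quant}) and (\ref{L}) hold unchanged. By Eq.~(\ref{round}), the numbers $u_e=\frac\pi2|w_e|$ are at most $1$, and
\begin{equation}
\label{QS}
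QCR\geq\frac{d-1}{2\max S}\Big(\frac\pi2\Big)^N,\qquad S=\sum_eu_e^N .
\end{equation}
We bound $S$ in three steps, writing $R=m+4$.

\emph{The sum of squares.} Take complex $c_{jk}$ with $\sum_{j<k}|c_{jk}|^2=1$. For a fixed result $s$, let $Y_s={\rm Re}\sum_{j<k}c_{jk}\xi_j\bar\xi_k$. Multiplying the $e^{i\theta_j}$ by independent random signs does not change the distribution of $Y_s$. For fixed $\theta$ and $\tau$, it turns $Y_s$ into a quadratic form in these signs with second moment at most $1$.

Bonami's inequality \cite{Bonami} states that a polynomial $Y$ of degree two in independent uniform signs obeys $\|Y\|_p\leq(p-1)\|Y\|_2$ for $p\geq2$. Hence $\av{|Y_s|^p}\leq(p-1)^p$, and for every strategy
\begin{equation}
{\rm Re}\sum_{j<k}c_{jk}w_{jk}\leq\av{\max_s|Y_s|}\leq D^{1/p}(p-1).
\end{equation}
Taking $p=m+2$ and optimizing over $c_{jk}$, we obtain
\begin{equation}
\label{squares}
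\sum_eu_e^2\leq\pi^2(m+1)^2\leq10R^2 .
\end{equation}

\emph{Conflicts between pairs.} Regard the pairs as edges of a graph on the $d$ levels. For $e=\{j,k\}$ put
\begin{equation}
g_e=\tau(j)+\tau(k),\qquad f_e=(-1)^{s\cdot g_e},
\end{equation}
and $x_e=\theta_j-\theta_k-\arg w_{jk}$. Then $|w_e|=\av{f_e\cos x_e}$. Since $\av{|\cos x_e|}=2/\pi$,
\begin{equation}
\label{deficit}
1-u_e=\pi\big\langle|\cos x_e|\,\mathbf 1[f_e\cos x_e<0]\big\rangle .
\end{equation}

Let $F$ be a forest with $r\geq2$ edges. The angles $x_e$, $e\in F$, are uniform, mutually independent, and independent of $\tau$. Let $Q_F$ be the probability that the vectors $g_e$, $e\in F$, are linearly dependent. For such a $\tau$, there is a nonempty $C\subseteq F$ with $\prod_{e\in C}f_e=1$, whatever the result $s$.

However, $\prod_{e\in C}\cos x_e$ is negative with probability $1/2$, independently of the moduli of the cosines. When it is, $f_e\cos x_e<0$ for some $e\in C$. Each modulus is distributed as $\sin(\pi U/2)\geq U$, with $U$ uniform on $[0,1]$, so the smallest of the $r$ moduli has mean at least $1/(r+1)$. Summing Eq.~(\ref{deficit}) over $F$ gives
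\begin{equation}
\label{forest}
\sum_{e\in F}(1-u_e)\geq\frac{\pi Q_F}{2(r+1)}\geq\frac{Q_F}r .
\end{equation}

To estimate $Q_F$ for $4\leq r\leq R$, choose a leaf $j$ of $F$, with neighbor $k$. Fix the labels of the other vertices of $F$, of which there are at most $2r-1$. If the $r-1$ vectors of the other edges are dependent, so is the whole set. Otherwise, the set is dependent whenever $\tau(j)$ falls in their span shifted by $\tau(k)$. This coset contains at least $2^{r-1}-2r+1\geq2^{r-4}$ unused labels. In either case the conditional probability is at least $2^{r-4}/D$. So every forest with $r$ edges contains an edge with
\begin{equation}
\label{Delta}
1-u_e\geq\Delta_r,\qquad\Delta_r=\frac{2^{r-4}}{r^2D}.
\end{equation}
A graph with more than $\binom r2$ edges contains a forest with $r$ edges. Therefore Eq.~(\ref{Delta}) holds for all but at most $\binom r2$ pairs.

\emph{Summation.} The ratio $2^r/r^3$ increases for integer $r\geq4$. Let $r_0$ be the smallest integer $r\geq4$ with $2^r/r^3\geq16D/N$. Since $D<2d$, we have $r_0=O(\ln(2+d/N))$. If $r_0>R$, Eq.~(\ref{squares}) gives $S\leq10r_0^2$.

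If $r_0\leq R$, then $N\Delta_r\geq r$ for $r_0\leq r\leq R$. As $\Delta_R=1/R^2$, this includes $N\geq R^3$. Order the pairs by decreasing $u_e$. For $r_0\leq r<R$, each of the $r$ pairs that follow position $\binom r2$ has $u_e^N\leq e^{-r}$. Beyond position $\binom R2$ we use $u_e^N\leq u_e^2e^{-(N-2)/R^2}$ and Eq.~(\ref{squares}). Since $R\geq5$,
\begin{equation}
S\leq\binom{r_0}2+\sum_{r\geq4}re^{-r}+10R^2e^{-R+2/R^2}\leq\binom{r_0}2+3 .
\end{equation}
In both cases $S\leq10r_0^2$, and we arrive at
\begin{equation}
\label{lower}
QCR\geq\frac{d-1}{20r_0^2}\Big(\frac\pi2\Big)^N .
\end{equation}

The constant improves for fixed $d$ and large $N$. A forest with three edges is a star or contains two disjoint edges. In either case it is dependent when the labels of four particular vertices sum to zero, which has probability $1/(D-3)$. By Eq.~(\ref{forest}), all but at most three pairs have $1-u_e\geq1/(9D)$. Hence $S\leq3+d^2e^{-N/(9D)}$, and
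\begin{equation}
\label{sixth}
QCR\geq(1-o(1))\,\frac{d-1}6\Big(\frac\pi2\Big)^N .
\end{equation}

Continuous settings are not essential. Restrict all phases to multiples of $2\pi/K$ with $K\geq3$. The orthonormality used in Eq.~(\ref{quant}) survives, so the quantum value is unchanged. A strategy on this grid extends to all phases by rounding, and $B$ is uniformly continuous in the phases. The local bound on the grid thus exceeds the continuous one by at most $o(1)$ as $K\to\infty$. Equation (\ref{lower}) therefore proves the first inequality in Eq.~(\ref{main}).

\section{Arbitrary measurements}
\subsection{The largest violation}
We now show that no other BI does substantially better. Let the observers measure arbitrary POVMs $\{M^{(n)}_a\}$. For a pair $e=\{j,k\}$ put
\begin{equation}
t_a=\tfrac12\big(\langle j|M_a|j\rangle+\langle k|M_a|k\rangle\big),\quad z_a=\langle j|M_a|k\rangle .
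\end{equation}
Then $|z_a|\leq t_a$, $\sum_at_a=1$ and $\sum_az_a=0$. The GHZ probabilities are
\begin{equation}
\label{split}
P=P_0+\frac2d\sum_eT_e,\qquad T_e={\rm Re}\prod_nz^{(n)}_{a_n},
\end{equation}
where $P_0$ comes from the separable state $\frac1d\sum_j(|j\rangle\langle j|)^{\otimes N}$.

The following fact is proved in the Appendix. Let $0<h\leq\pi/2$ and $\eta=\frac2\pi\sin h$, and let $\mu_a$ be any probability distribution with $\mu_a\geq2ht_a/\pi$. Then there are functions $p_a(\lambda)\geq0$ of an angle $\lambda$ such that
\begin{equation}
\label{response}
\sum_ap_a=1,\qquad\av{p_a}=\mu_a,\qquad\av{p_ae^{i\lambda}}=\eta z_a ,
\end{equation}
where the averages are over uniform $\lambda$.

Distribute hidden angles with the density $1\pm\cos(\lambda_1+\dots+\lambda_N)$, and let observer $n$ output $a$ with probability $p_a(\lambda_n)$. This is a local model, and it produces the probabilities
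\begin{equation}
\label{Ppm}
P_e^\pm=\prod_n\mu^{(n)}_{a_n}\pm\eta^NT_e .
\end{equation}
Take $h=\pi/2$ and $\mu_a=t_a$, so that $\eta=2/\pi$. Equation (\ref{split}) becomes
\begin{equation}
P=P_0+\frac1d\Big(\frac\pi2\Big)^N\sum_e(P_e^+-P_e^-).
\end{equation}
Any Bell expression has modulus at most $L$ on each of $P_0$ and $P_e^\pm$, and there are $d(d-1)/2$ pairs. Hence
\begin{equation}
\Upsilon_{d,N}\leq1+(d-1)\Big(\frac\pi2\Big)^N,
\end{equation}
which completes the proof of Eq.~(\ref{main}). This improves the bound of Ref.~\cite{Loub1} for every $N\geq3$. By Eq.~(\ref{sixth}), for each $d$ it is asymptotically tight within a factor of $6$.

\subsection{White noise}
For the state (\ref{noisy}), the model has to reproduce the noise as well. We therefore take $\mu_a={\rm Tr}M_a/d$. Since $\mu_a\geq2t_a/d$, we may use $h=\pi/d$, which gives $\eta=1/b_d$. The product in Eq.~(\ref{Ppm}) is now the distribution $P_{\rm wn}$ of white noise, for every pair.

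Averaging $P_e^+$ over the pairs gives the local distribution
\begin{equation}
P_{\rm wn}+\frac{\eta^N}{d-1}(P-P_0).
\end{equation}
We add $P_0$ with weight $\eta^N/(d-1)$ and normalize. The state (\ref{noisy}) is thus local for all POVMs up to the visibility $\eta^N/(d-1+\eta^N)\geq\eta^N/d$.

A matching BI needs only two of the levels. For a setting $\varphi$, an observer reports $f=\pm1$ on projecting onto $(|0\rangle\pm e^{i\varphi}|1\rangle)/\sqrt2$, and $f=0$ otherwise. Keeping $h=\pi/d$, put $\beta=\cos h$ and
\begin{equation}
\alpha=\big\langle\max(|\cos\varphi|-\beta,0)\big\rangle=\tfrac2\pi(\sin h-h\cos h).
\end{equation}
For any $\varphi_0$, a deterministic strategy satisfies
\begin{equation}
\av{f\cos(\varphi-\varphi_0)}\leq\alpha+\beta\av{|f|},
\end{equation}
so $|\av{fe^{i\varphi}}|\leq\av{\alpha+\beta|f|}$. Multiplying these bounds over the observers, we obtain the BI
\begin{equation}
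\label{wn}
\Big\langle\cos\Big(\sum_n\varphi_n\Big)\prod_nf_n\Big\rangle\leq\Big\langle\prod_n(\alpha+\beta|f_n|)\Big\rangle .
\end{equation}

For white noise, the left-hand side is zero and the right-hand side is $(\alpha+2\beta/d)^N=\eta^N$. For the GHZ state, $\prod_nf_n$ has expectation $\frac2d\cos\sum_n\varphi_n$, so the left-hand side is $1/d$. The right-hand side is at most $\sigma^N$, where $\sigma=\alpha+\beta$. As a function of $h$, $\sigma$ equals $1$ at $h=0$ and has derivative $-(1-2h/\pi)\sin h$. Hence $\sigma<1$.

Locality thus requires $v/d\leq\eta^N+v\sigma^N$. A strict violation survives the restriction of $\varphi$ to a fine grid, by the argument given above. Altogether,
\begin{equation}
\label{vis}
\frac{b_d^{-N}}d\leq v_{d,N}\leq\frac{d\,b_d^{-N}}{1-d\sigma^N},
\end{equation}
where the second inequality holds whenever $d\sigma^N<1$. This proves Eq.~(\ref{main2}). Since $b_d\leq\pi d/4$, the local range is exponentially larger than the ranges quoted in the Introduction.

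\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$&$a_d$ of Ref.~\cite{WP}&$1/\kappa_d$&$\pi/2$&$b_d$\\
\hline
2&1.571&1.571&1.571&1.571\\
3&1.986&1.209&1.571&1.814\\
4&2.416&1.111&1.571&2.221\\
5&2.764&1.069&1.571&2.672\\
6&3.090&1.047&1.571&3.142\\
7&3.507&1.034&1.571&3.620\\
\hline
\end{tabular}
\caption{Bases of exponential growth with $N$: the one reported in Ref.~\cite{WP}, the true one for the same inequality, that of $\Upsilon_{d,N}$, and that of $1/v_{d,N}$. The last three columns are rounded values of closed formulas.}
\label{Tab1}
\end{table}

\subsection{Subadditivity and superadditivity}
The bases are collected in Table~\ref{Tab1}. Suppose that the observers share two GHZ states, of dimensions $d_1$ and $d_2$. For $N\geq d_1d_2$, Eq.~(\ref{main}) gives
\begin{equation}
\ln\frac{\Upsilon_{d_1,N}\Upsilon_{d_2,N}}{\Upsilon_{d_1d_2,N}}=N\ln\frac\pi2+O(1),
\end{equation}
with an absolute bound on the last term. For large $N$, the logarithm of the violation is therefore subadditive, with a deficit linear in $N$. In particular, no single Bell test on the two states attains the product of their separate QCRs, even if it measures them separately. The second state multiplies the largest violation only by a factor of order $d_2$.

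White noise leads to a different answer. Since $b_d=d/(2\kappa_d)$,
\begin{equation}
\frac{b_{d_1d_2}}{b_{d_1}b_{d_2}}=\frac{2\kappa_{d_1}\kappa_{d_2}}{\kappa_{d_1d_2}} .
\end{equation}
For $d_1=d_2=2$ this ratio is $2\sqrt2/\pi<1$. In every other case it exceeds $2\kappa_2\kappa_3=6\sqrt3/\pi^2>1$. Thus, for large $N$, $\ln(1/v_{d,N})$ is strictly subadditive for two GHZ states of qubits and strictly superadditive for any other two GHZ states. This answers the question of Ref.~\cite{WP} when the strength of a violation is measured by its resistance to white noise.

\section{Conclusions}
We have determined how the Bell nonlocality of qudit GHZ states grows with the number of observers. The GBIs of Ref.~\cite{WP} are much weaker than reported, and their violations are given by Eqs.~(\ref{qutrit}) and (\ref{fourier}). With randomly labelled Hadamard bases, the geometric construction reaches the order $d(\pi/2)^N$ for $N\geq d$, which is optimal among all BIs and all POVMs. The dimension thus enters the largest violation only through the prefactor. It enters the resistance to white noise through the base $\pi/[2\sin(\pi/d)]$.

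Two gaps remain. For $d\gg N$, the bounds in Eq.~(\ref{main}) differ by a squared logarithm. Some logarithmic loss is unavoidable for $N=2$ \cite{Palazuelos}, but its exact form for general $N$ is not settled here. Likewise, Eq.~(\ref{vis}) fixes the exponential rate of the critical visibility, but leaves its prefactor open within a factor of about $d^2$.

\appendix
\section{Derivation of the local response functions}
For $h=\pi/2$ and $\mu_a=t_a$, Eq.~(\ref{response}) expresses the joint measurability of planar qubit measurements at visibility $2/\pi$. This threshold is well known for two outcomes (see Refs.~\cite{Uola,Yoshino,CZ} for planar families), and extensions of such thresholds to POVMs are studied in Refs.~\cite{Werner,Renner}. Smaller $h$ corresponds to trading detection efficiency for visibility, as in Refs.~\cite{Pearle,Sekatski}. We give a direct proof for all $h$ and any number of outcomes.

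It suffices to find $p_a\geq0$ with
\begin{equation}
\label{sub}
\sum_ap_a\leq1,\quad\av{p_a}\leq\frac{2ht_a}\pi,\quad\av{p_ae^{i\lambda}}=\eta z_a .
\end{equation}
Indeed, the remainder $1-\sum_ap_a$ has zero first Fourier coefficient, because $\sum_az_a=0$. Sharing it among the outcomes in proportion to $\mu_a-\av{p_a}$ then gives Eq.~(\ref{response}).

We may split each outcome into two, with weights $(t_a\pm|z_a|)/2$ and opposite directions, and merge them again at the end. So we can assume that $z_a=t_ae^{i\phi_a}$. For fixed $\phi_a$, the weights with $\sum_at_a=1$ and $\sum_az_a=0$ form a polytope. Conditions (\ref{sub}) are preserved under mixing, so only its vertices need to be treated. A vertex has either two opposite directions with weights $1/2$, or three numbers $z_a$ that form a nondegenerate triangle. In both cases $t_a\leq1/2$.

Define $\ell_a\in(0,\pi]$ by
\begin{equation}
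\sin(\ell_a/2)=2t_a\sin h .
\end{equation}
Concavity of the sine gives $\ell_a\leq4ht_a$. Let $I_a$ be the arc of length $\ell_a$ centered at $\phi_a$. Its indicator function has mean $\ell_a/2\pi\leq2ht_a/\pi$ and first Fourier coefficient $e^{i\phi_a}\sin(\ell_a/2)/\pi=\eta z_a$. The indicators therefore solve Eq.~(\ref{sub}) whenever the arcs do not overlap. This settles the case of two opposite directions.

For three outcomes, consider the triangle with sides $4t_a\sin h$. Let $\gamma_a$ be the opposite angles and $\rho$ the circumradius, so that $\sin(\ell_a/2)=\rho\sin\gamma_a$. The angular distance between $\phi_a$ and $\phi_b$ is $\gamma_a+\gamma_b$. If $\rho\leq1$, then $\ell_a/2\leq\gamma_a$ for all $a$, and the arcs do not overlap.

Let $\rho>1$. The perimeter is at most $4$, so $\sum_a\sin\gamma_a<2$. Since $\sin\gamma\geq2\gamma/\pi$ on $[0,\pi/2]$, one angle must be obtuse, say $\gamma_3$. On $[0,\gamma_1+\gamma_2]$, the function $\arcsin(\rho\sin\gamma)$ has derivative at least $1$. It takes the values $\ell_1/2$, $\ell_2/2$ and $\ell_3/2$ at $\gamma_1$, $\gamma_2$ and $\gamma_1+\gamma_2$. Hence
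\begin{equation}
\label{inside}
\gamma_2+\ell_1/2\leq\ell_3/2,\qquad\gamma_1+\ell_2/2\leq\ell_3/2 .
\end{equation}
Let $J$ be the arc opposite to $I_3$. It does not overlap $I_3$, and its first Fourier coefficient is $-\eta z_3=\eta(z_1+z_2)$. Its center lies at distance $\gamma_2$ from $\phi_1$ and $\gamma_1$ from $\phi_2$. By Eq.~(\ref{inside}), it contains both $I_1$ and $I_2$.

Take $p_3=\mathbf 1_{I_3}$, and consider two choices for $(p_1,p_2)$:
\begin{equation}
(\mathbf 1_{I_1},\mathbf 1_{J\setminus I_1})\qquad\text{and}\qquad(\mathbf 1_{J\setminus I_2},\mathbf 1_{I_2}).
\end{equation}
Both have the required Fourier coefficients, and both satisfy $p_1+p_2=\mathbf 1_J$. In the first choice, $\av{p_1}$ obeys the limit in Eq.~(\ref{sub}). If $\av{p_2}$ does too, we are done. Otherwise we mix in the second choice, in which $\av{p_2}$ obeys its limit, until $\av{p_2}=2ht_2/\pi$. Then the triangle inequality gives
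\begin{equation}
\av{p_1}=\frac{\ell_3}{2\pi}-\frac{2ht_2}\pi\leq\frac{2h}\pi(t_3-t_2)\leq\frac{2ht_1}\pi ,
\end{equation}
which completes the proof.

\end{document}
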